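\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cK}{{\cal K}}
\newcommand{\tp}{^{\mathrm t}}
\newcommand{\tr}{\mathop{{\rm tr}}}
\newcommand{\co}{\mathop{{\rm co}}}
\newcommand{\lmaxN}{\lambda_{\max,N}}
\newcommand{\lminN}{\lambda_{\min,N}}

\title{A short proof of the strong law of large numbers forced by the
sequential optimizing strategy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Kumon, Takemura and Takeuchi
  that, in the multi-dimensional bounded forecasting game, the sequential
  optimizing strategy weakly forces the strong law of large numbers at a
  rate determined by the quadratic variation. The proof compares the
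  optimal betting proportion with three competitors. It does not
  differentiate the log capital, inverts no matrix, and treats bounded and
  unbounded quadratic variation together. It yields a lower bound for the
  capital which holds in every round. We also derive the second theorem of
  the same authors, which gives an explicit constant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game-theoretic probability of Shafer and Vovk \cite{sv}, a limit
theorem is proved by exhibiting a betting strategy whose capital is
unbounded on every path violating the theorem. For the strong law of large
numbers (SLLN) with bounded moves they used a mixture of constant
proportional strategies. Kumon and Takemura \cite{kt} obtained the rate
$O(\sqrt{\log n/n})$ by betting a multiple of the past average. Kumon,
Takemura and Takeuchi \cite{ktt} then studied the strategy which always bets
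the proportion that has done best so far. They proved that it forces SLLN in
any dimension, at a rate governed by the quadratic variation of the path,
however slowly this grows.

Their proof starts from the first order condition for the best proportion.
This proportion and its increments are expressed through inverses of weighted
covariance matrices, whose weights depend on the proportion itself and may
blow up. An auxiliary event has to be forced in order to control the weights,
and the paths are then divided according to whether the quadratic variation
is bounded.

In this paper we show that none of this is needed. We use only that the best
proportion does at least as well as three others: the best proportion of the
next round, a midpoint, and a small bet in the direction of the sum of the
past moves. The first two comparisons show that the strategy loses little
against hindsight, and the third shows that hindsight gains much when SLLN
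fails. The whole proof takes Sections \ref{subsec:midpoint}--\ref{subsec:lower}
and relies on no outside result.

The plan of comparing with hindsight, and the determinant as a potential,
are taken from \cite{ktt}. In online learning the strategy is called
follow-the-leader, and in sequential testing a version of it is called GRAPA
\cite{wsr}. Logarithmic bounds for the loss of follow-the-leader against
hindsight were found by Agarwal and Hazan \cite{ah} and by Hazan, Agarwal and
Kale \cite{hak}. With a quadratic regularizer, Hazan and Kale \cite{hk}
obtained a bound logarithmic in the quadratic variation. These analyses also
work with gradients and inverse matrices. Our elementary substitutes have
precedents as well. Squeezing the change of an optimum between a quadratic
and a linear function of its displacement is the stability argument of
Bousquet and Elisseeff \cite{be}; see \cite{sjt} for follow-the-leader. The
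comparison of a ratio of quadratic forms with a ratio of determinants appears
in Abbasi-Yadkori, P\'al and Szepesv\'ari \cite{aps}. The estimate for a small
bet is the one in Lemma 3.3 of \cite{sv}. Our contribution is the proof
obtained by combining these devices. Mixture strategies force sharper rates
(see \cite{ar} for a recent account in one dimension), but such results do not
concern the strategy of \cite{ktt}.

The paper is arranged as follows. Section \ref{sec:strategy} recalls the game
and the strategy and states the theorems. Section \ref{sec:proof} contains the
proofs. In Section \ref{sec:discussion} we compare our argument with the usual
one and note an extension.

\section{The sequential optimizing strategy and the strong law it forces}
\label{sec:strategy}

Let $D\subset{\mathbb R}^d$ be a compact set such that the origin is an
interior point of the convex hull $\co D$. We write the game of \cite{ktt} in
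terms of betting proportions.

\bigskip\noindent
\textsc{Bounded Forecasting Game}\\
\textbf{Protocol:}\\
\hspace*{1em}$\cK_0:=1$.\\
\hspace*{1em}FOR $n=1,2,\dots$:\\
\hspace*{2em}Skeptic chooses $\alpha_n\in{\mathbb R}^d$.\\
\hspace*{2em}Reality chooses $x_n\in D$.\\
\hspace*{2em}$\cK_n:=\cK_{n-1}(1+\alpha_n\cdot x_n)$.\\
\hspace*{1em}END FOR
\bigskip

A strategy of Skeptic {\em weakly forces} a set $E$ of paths $x_1x_2\dots$ if
it keeps $\cK_n\ge0$ on all paths and $\limsup_n\cK_n=\infty$ on every path
outside $E$.

Before the game Skeptic fixes $\epsilon_0\in(0,1)$ and any {\em training data}
$x_{-n_0+1},\dots,x_0\in{\mathbb R}^d$ with the property
\begin{equation}
\label{eq:training}
1+\alpha\cdot x_i\ge0\ \ (-n_0<i\le0)\quad\Rightarrow\quad
1+\alpha\cdot x\ge\epsilon_0\ \ (x\in D).
\end{equation}
Let $P=\{\alpha\mid 1+\alpha\cdot x_i>0,\ -n_0<i\le0\}$, an open convex set
containing the origin. If $\co D$ contains the ball of radius $\rho$ about the
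origin, then (\ref{eq:training}) gives $\Vert\alpha\Vert\le1/\rho$ on $P$. Thus
$P$ is bounded. In particular it contains no line, so the training data span
${\mathbb R}^d$. We fix constants $R$ and $C$ such that
\[
\Vert x\Vert\le R,\qquad 1+\alpha\cdot x\le C
\]
whenever $\alpha\in P$ and $x$ is a training vector or a point of $D$.

For $n\ge0$ and $\alpha\in P$ put
\[
\Phi_n(\alpha)=\sum_{i=-n_0+1}^n\log(1+\alpha\cdot x_i).
\]
This function is strictly concave and tends to $-\infty$ at the boundary of
$P$, so it has a unique maximizer $\alpha_n^*\in P$. We call
$\Phi_n(\alpha_n^*)$ the log capital of the {\em hindsight strategy}. The
{\em sequential optimizing strategy} (SOS) is $\alpha_n=\alpha_{n-1}^*$. Its
capital
\[
\cK_N^*=\prod_{n=1}^N(1+\alpha_{n-1}^*\cdot x_n)
\]
is positive by (\ref{eq:training}). Finally let
\[
s_N=\sum_{n=1}^Nx_n,\qquad V_N=\sum_{n=1}^Nx_nx_n\tp,\qquad
\tau_N=\max(e,\tr V_N),
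\]
where $\tp$ is the transpose. The determinant of a matrix $V$ is written $|V|$.
The first assertion below is the main theorem of \cite{ktt} (Theorem 2.1 of
the arXiv version).

\begin{theorem}
\label{thm:main}
SOS weakly forces
\[
E:\ \limsup_N\frac{\Vert s_N\Vert}{\sqrt{\max(1,\tr V_N\log\tr V_N)}}<\infty .
\]
More precisely, there is a constant $c$, not depending on the path, such that
for every $N\ge1$
\begin{equation}
\label{eq:main}
\log\cK_N^*\ge
\Big(\frac{\Vert s_N\Vert}{2R\sqrt{\tau_N\log\tau_N}}-c\Big)\log\tau_N .
\end{equation}
\end{theorem}

The first assertion follows from (\ref{eq:main}). Indeed
$\tau_N\log\tau_N\le e\max(1,\tr V_N\log\tr V_N)$, so outside $E$ the
expression in parentheses is unbounded above, while $\log\tau_N\ge1$.

If the $x_n$ are martingale differences, then $\cK_N^*$ is a positive martingale
starting at $1$. Ville's inequality $\Pr(\sup_N\cK_N^*\ge e^y)\le e^{-y}$ then
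turns (\ref{eq:main}) into the following quantitative form of Proposition 2.1
of \cite{ktt}.

\begin{proposition}
Let $x_1,x_2,\dots$ be martingale differences with values in $D$, and let $y>0$.
With probability at least $1-e^{-y}$ we have
$\Vert s_N\Vert\le2R(c+y)\sqrt{\tau_N\log\tau_N}$ for all $N$.
\end{proposition}

For the second theorem of \cite{ktt}, write $\lminN$ and $\lmaxN$ for the
extreme eigenvalues of $V_N$ and let
\[
E':\ \lminN\to\infty\quad\text{and}\quad\log\lmaxN=o(\lminN).
\]
In \cite{ktt} the first condition is regarded as a consequence of the second.
This is so unless $\lmaxN\le1$ for all $N$, a degenerate case in which
$\log|V_N|$ is never positive.

\begin{theorem}
\label{thm:second}
SOS weakly forces
\[
E'\ \Rightarrow\ \limsup_N\frac{s_N\tp V_N^{-1}s_N}{\log|V_N|}\le1 .
\]
\end{theorem}

\section{Proofs of the theorems}
\label{sec:proof}

For $n\ge0$ let $V_{0,n}=\sum_{i=-n_0+1}^nx_ix_i\tp$ and
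\[
Q_n(u)=u\tp V_{0,n}u=\sum_{i=-n_0+1}^n(u\cdot x_i)^2 .
\]
These forms are positive definite, since the training data span ${\mathbb R}^d$.

\subsection{A midpoint inequality for $\alpha_n^*$}
\label{subsec:midpoint}

\begin{lemma}
\label{lem:midpoint}
For every $\alpha\in P$,
\[
\Phi_n(\alpha_n^*)-\Phi_n(\alpha)\ge\frac{Q_n(\alpha_n^*-\alpha)}{4C^2}.
\]
\end{lemma}

\begin{proof}
Write $\alpha_n^*=m+h$ and $\alpha=m-h$. Then $m\in P$, so
$\Phi_n(m)\le\Phi_n(\alpha_n^*)$ and
\begin{align*}
\Phi_n(\alpha)-\Phi_n(\alpha_n^*)
&\le\Phi_n(m+h)+\Phi_n(m-h)-2\Phi_n(m)\\
&=\sum_{i=-n_0+1}^n\log\Big(1-\frac{(h\cdot x_i)^2}{(1+m\cdot x_i)^2}\Big)
\le-\frac{Q_n(h)}{C^2}.\qedhere
\end{align*}
\end{proof}

\subsection{An upper bound for the hindsight strategy}
\label{subsec:upper}

Let $\Delta_n=\Phi_n(\alpha_n^*)-\Phi_n(\alpha_{n-1}^*)$. In round $n$ the log
capital of SOS changes by $\Phi_n(\alpha_{n-1}^*)-\Phi_{n-1}(\alpha_{n-1}^*)$,
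which is $\Delta_n$ less than the change for the hindsight strategy. Hence
\begin{equation}
\label{eq:telescope}
\Phi_N(\alpha_N^*)=\log\cK_N^*+\Phi_0(\alpha_0^*)+\sum_{n=1}^N\Delta_n .
\end{equation}

\begin{lemma}
\label{lem:step}
With $\kappa=4C^2/\epsilon_0^2$ we have
$\Delta_n\le\kappa\log(|V_{0,n}|/|V_{0,n-1}|)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $u=\alpha_n^*-\alpha_{n-1}^*$. We may assume $u\ne0$, since otherwise
$\Delta_n=0$. Lemma \ref{lem:midpoint} and
$\Phi_{n-1}(\alpha_n^*)\le\Phi_{n-1}(\alpha_{n-1}^*)$ give the first two
inequalities in
\begin{equation}
\label{eq:squeeze}
\frac{Q_n(u)}{4C^2}\le\Delta_n\le
\log\frac{1+\alpha_n^*\cdot x_n}{1+\alpha_{n-1}^*\cdot x_n}
\le\frac{|u\cdot x_n|}{\epsilon_0},
\end{equation}
and the third follows from $\log t\le t-1$ and (\ref{eq:training}). Therefore
$\Delta_n=\Delta_n^2/\Delta_n\le\kappa(u\cdot x_n)^2/Q_n(u)$.

Choose linear coordinates in which $Q_n(v)=\sum_jv_j^2$ and
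$Q_{n-1}(v)=\sum_j\mu_jv_j^2$. Since $0<\mu_j\le1$, each $\mu_j$ is at least
$\mu_1\cdots\mu_d=|V_{0,n-1}|/|V_{0,n}|$. Thus
\begin{equation}
\label{eq:det}
\frac{(u\cdot x_n)^2}{Q_n(u)}=1-\frac{Q_{n-1}(u)}{Q_n(u)}
\le1-\frac{|V_{0,n-1}|}{|V_{0,n}|}\le\log\frac{|V_{0,n}|}{|V_{0,n-1}|},
\end{equation}
which proves the lemma.
\end{proof}

By the lemma, the sum in (\ref{eq:telescope}) is at most
$\kappa\log(|V_{0,N}|/|V_{0,0}|)$. Also
$|V_{0,N}|\le(\tr V_{0,N})^d\le(1+\tr V_{0,0})^d\tau_N^d$ and $\log\tau_N\ge1$.
So there is a constant $c_1$, not depending on the path or on $N$, such that
\begin{equation}
\label{eq:upper}
\Phi_N(\alpha_N^*)\le\log\cK_N^*+c_1\log\tau_N .
\end{equation}

\subsection{A lower bound for the hindsight strategy}
\label{subsec:lower}

Take $\alpha$ of length $(2R)^{-1}\sqrt{(\log\tau_N)/\tau_N}$ with
$\alpha\cdot s_N=\Vert\alpha\Vert\,\Vert s_N\Vert$. Then
$|\alpha\cdot x_i|\le1/2$ for all $i$, so $\alpha\in P$ and each training term
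of $\Phi_N(\alpha)$ exceeds $-1$. To the other terms we apply
$\log(1+t)\ge t-t^2$, which holds for $|t|\le1/2$. This gives
\begin{align*}
\Phi_N(\alpha_N^*)\ge\Phi_N(\alpha)
&\ge\Vert\alpha\Vert\,\Vert s_N\Vert-\Vert\alpha\Vert^2\tr V_N-n_0\\
&\ge\Big(\frac{\Vert s_N\Vert}{2R\sqrt{\tau_N\log\tau_N}}
-\frac1{4R^2}-n_0\Big)\log\tau_N .
\end{align*}
Together with (\ref{eq:upper}) this is (\ref{eq:main}), with
$c=c_1+n_0+1/(4R^2)$. Theorem \ref{thm:main} is proved.

\subsection{The explicit constant}
\label{subsec:constant}

This subsection is not needed for Theorem \ref{thm:main}. As in \cite{ktt}, we
obtain Theorem \ref{thm:second} by showing that $\alpha_N^*\to0$ and then
expanding to second order. The bound on $\Delta_n$ used here is the usual one
for follow-the-leader (see \cite{orabona}).

\begin{proof}[Proof of Theorem \ref{thm:second}]
Fix a path in $E'$ on which $\cK_N^*$ is bounded, and let $L_N=\log|V_N|$. Then
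$L_N\to\infty$, and both $L_N$ and $\log\tau_N$ are $o(\lminN)$. Lemma
\ref{lem:midpoint} with $\alpha=0$ and (\ref{eq:upper}) give
\[
\lminN\Vert\alpha_N^*\Vert^2\le Q_N(\alpha_N^*)\le4C^2\Phi_N(\alpha_N^*)
=O(\log\tau_N),
\]
so $\alpha_N^*\to0$.

Let $u=\alpha_n^*-\alpha_{n-1}^*$ and suppose $u\ne0$. The gradient of
$\Phi_{n-1}$ vanishes at $\alpha_{n-1}^*$, so by Taylor's theorem there is
$\bar\alpha$ on the segment from $\alpha_{n-1}^*$ to $\alpha_n^*$ such that
\[
\Delta_n=\frac{u\cdot x_n}{1+\alpha_{n-1}^*\cdot x_n}
-\frac12\sum_{i=-n_0+1}^n\frac{(u\cdot x_i)^2}{(1+\bar\alpha\cdot x_i)^2}.
\]
As $n\to\infty$ the denominators tend to $1$, uniformly in $i$. Using
$a-b\le a^2/(4b)$ for $b>0$, and then (\ref{eq:det}), we obtain
\[
\Delta_n\le\Big(\frac12+o(1)\Big)\frac{(u\cdot x_n)^2}{Q_n(u)}
\le\Big(\frac12+o(1)\Big)\log\frac{|V_{0,n}|}{|V_{0,n-1}|}.
\]
The last bound also holds when $u=0$, and the logarithms in it are
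non-negative. For large $N$ we have $V_N\le V_{0,N}\le2V_N$ as quadratic
forms, whence $\log|V_{0,N}|=L_N+O(1)$. Now (\ref{eq:telescope}) gives
\begin{equation}
\label{eq:half}
\Phi_N(\alpha_N^*)\le\Big(\frac12+o(1)\Big)L_N .
\end{equation}

Let $q_N=s_N\tp V_N^{-1}s_N$. It suffices to consider large $N$ with $q_N>0$.
For these put $\alpha=\sqrt{L_N/q_N}\,V_N^{-1}s_N$. Then
$\alpha\cdot s_N=\sqrt{q_NL_N}$ and $\alpha\tp V_N\alpha=L_N$, so
$\Vert\alpha\Vert^2\le L_N/\lminN\to0$. Hence $\alpha\in P$ eventually, and
$\log(1+t)=t-(1/2+o(1))t^2$ as $t\to0$ gives
\[
\Phi_N(\alpha_N^*)\ge\Phi_N(\alpha)=\sqrt{q_NL_N}-\Big(\frac12+o(1)\Big)L_N .
\]
Comparing this with (\ref{eq:half}) we get $\sqrt{q_N/L_N}\le1+o(1)$.
\end{proof}

\section{Some remarks}
\label{sec:discussion}

The usual way to a bound such as Lemma \ref{lem:step}, in \cite{ktt} as in
online learning, is to invoke a first order condition, to bound a Hessian or a
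weighted covariance matrix, to pass to $x_n\tp V_{0,n-1}^{-1}x_n$ or a similar
quantity, and to sum these quantities by a determinant identity. Here the
midpoint identity $(a+b)(a-b)=a^2-b^2$ replaces the first two steps. The other
two are replaced by (\ref{eq:squeeze}) and (\ref{eq:det}), which look at
$Q_n$ only along the direction in which the optimum actually moves. The price
is the factor $4$ in $\kappa$, which does not affect Theorem \ref{thm:main}.

The auxiliary event and the division into cases in \cite{ktt} arise because the
hindsight capital is estimated at $\alpha_N^*$ itself, which may approach the
boundary of $P$. The competitor in Section \ref{subsec:lower} stays away from
the boundary by construction.

The proof of Theorem \ref{thm:main} never uses that $\alpha_n^*$ is an interior
maximum. It therefore applies unchanged if Skeptic maximizes $\Phi_n$ over a
compact convex set $P'\subset P$ having the origin as an interior point, for
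example because of position limits. One only has to take $R$ so large that $P'$
contains the ball of radius $1/(2R)$ about the origin.

\end{document}
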